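# Theory of Doping Limits in III-V Nitrides for Arbitrary Processing Histories

Claude

*Autonomous unpublished manuscript*

The highest attainable doping level in GaN and AlGaN alloys is determined over all processing histories, within the dilute point-defect model. The limit follows from formation energies alone, and it is sharp when one native compensator dominates. It generally exceeds the equilibrium solubility, because the dopant and its compensator can be loaded in turn, each under its own best conditions. For $n$-type doping, cycling the nitrogen chemical potential over a range $\Delta$ raises the Si concentration by a factor of up to $\exp(\Delta/4k_BT)$. For $p$-type doping, the enhancements of Mg incorporation by hydrogen and by nitrogen vacancies add in equilibrium, but multiply when hydrogen is switched on and off. A two-stage cycle reaches half of the resulting limit for any first-order rate constants.

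## 1. Introduction

The resistance of doped layers remains a major constraint on nitride light emitters and power devices. Van de Walle, Stampfl and Neugebauer [1] traced the low hole concentration in GaN to the solubility of Mg. They also concluded that hydrogen assists acceptor doping, and that compensation by nitrogen vacancies worsens with Al content. These conclusions refer to equilibrium under one set of growth conditions. A crystal can, however, be taken through many conditions, which raises three questions: (i) what is the highest doping level that *any* sequence can produce; (ii) is steady co-doping with hydrogen optimal; and (iii) can the optimum be approached without control over individual defect mobilities?

It has long been known that compensation increases dopant solubility [3], and that a mobile compensator can be introduced and later removed [2,4,5]. Doping-limit rules [6] and recent calculations for nitrides [7,8] start from equilibrium at one temperature. The closest work to ours is the sequential-quenching method of Arnab *et al.* [10], which builds on Kröger's partial equilibria [9]. They show that defects freezing at different temperatures produce populations outside both the equilibrium and the fully quenched solutions. Their method evaluates a given cooling schedule with given migration energies. To our knowledge, the optimum over all schedules and rates has not been determined.

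Section 2 sets up the model. In Section 3 we will derive the optimum and show how to approach it. The mechanism is a chemical pump, an idea familiar from periodically driven enzymes [11], and the proofs use comparison arguments of the kind developed for monotone systems [13]. Periodic modulation has also been used in Mg doping by metal-modulated epitaxy [12], where it acts on the growth surface.

Sections 4 and 5 apply the results to $n$-type and $p$-type doping. We will see that the solubility limit of Ref. [1] can be exceeded, and that vacancies are what makes this possible. Section 6 summarizes the findings and their range of validity.

## 2. Methods

In equilibrium, a center $s$ with charge $q_s$ has the concentration

$$c_s=N_s\,e^{-E^f_s/k_BT}=K_s(\theta)\,e^{q_su},\qquad u=-E_F/k_BT. \tag{1}$$

Here $N_s$ is the site density, $E_F$ is measured from the valence-band maximum, and $\theta$ stands for the temperature and the chemical potentials. The conditions under which defects can enter or leave form a compact set $W$, the *process window*, on which all parameters are continuous. We write the equations for acceptors; for donors all charges are reversed.

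The dopant and $m$ kinds of compensating defects are *slow*, with total concentrations $A$ and $D=(D_1,\dots,D_m)$. Everything else is *fast*: carriers, charge states, binding into complexes, and species such as hydrogen that stay in equilibrium with the ambient.

There are finitely many centers. Each contains $k_s\ge0$ dopant atoms, any number of fast atoms, and at most one compensator. It belongs to family $j$ if it contains compensator $j$, and to family 0 if it contains none. Thus Mg$_{\rm Ga}$, H$^+$ and Mg–H belong to family 0, while $V_{\rm N}$, $V_{\rm N}$–H and Mg–$V_{\rm N}$ form a second family. We require $K_s>0$ for the isolated dopant and the isolated compensators.

When $A$ and $D$ are prescribed, Eq. (1) becomes

$$c_s=K_s\,\sigma_0^{k_s}\,\sigma_j\,e^{q_su}, \tag{2}$$

where the factor $\sigma_j$ is absent in family 0. The $\sigma$'s are saturation ratios, equal to one in equilibrium. Put $\alpha=\ln\sigma_0$ and $Q_j=\sum_{s\in j}K_se^{k_s\alpha+q_su}$, so that $\sigma_j=D_j/Q_j$ for $j\ge1$. Write $p-n=\Pi'(u)$, where $\Pi''>0$ and $\Pi'$ takes all real values, and define

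$$G(\alpha,u)=\Pi(u)+Q_0+\sum_{j\ge1}D_j\ln Q_j. \tag{3}$$

Dopant balance and charge neutrality read $G_\alpha=A$ and $G_u=0$, with subscripts denoting derivatives. For $A>0$ the function $G-A\alpha$ is strictly convex. It also tends to infinity in every direction, as one sees by keeping only the isolated dopant and compensators in the sums. The solution is therefore unique and smooth in $A$ and $D$.

Let $\bar k_j$ and $\bar q_j$ be the averages of $k_s$ and $q_s$ over family $j\ge1$. We assume throughout that

$$\bar q_j\ge0,\qquad G_{\alpha u}=\sum_sk_sq_sc_s-\sum_{j\ge1}D_j\bar k_j\bar q_j\le0. \tag{4}$$

This holds whenever compensators reside, on average, in positive centers and dopant atoms in negative ones. Individual states of the opposite sign, such as interstitial Mg, are allowed.

**Lemma.** *At fixed $\theta$:*

- *$\sigma_0$ increases strictly with $A$ and does not increase with any $D_j$;*
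- *$\sigma_j$ increases strictly with $D_j$, does not decrease with any other $D_l$, and does not increase with $A$;*
- *the hole concentration does not decrease with $A$ and does not increase with any $D_j$.*

*Proof.* The Hessian of $G$ is a positive definite $2\times2$ matrix with nonpositive off-diagonal entries. Its inverse $B$ therefore has nonnegative entries. With $e=(1,0)$ and $v_j=(\bar k_j,\bar q_j)\ge0$, differentiation gives

$$(d\alpha,du)=B\Big(e\,dA-\sum_lv_l\,dD_l\Big),\qquad d\ln\sigma_j=\frac{dD_j}{D_j}-v_j\cdot(d\alpha,du). \tag{5}$$

All the stated signs follow. ∎

Let $\hat A_\theta(D)$ be the value of $A$ at which $\sigma_0=1$. This is the dopant solubility with the compensators frozen. Likewise, let $\hat D_{j\theta}$ be the value of $D_j$ at which $\sigma_j=1$ with the other slow species frozen. These values are obtained by setting $\alpha=0$, or by replacing $D_j\ln Q_j$ with $Q_j$ in Eq. (3). They exist, are positive, and are locally Lipschitz in the concentrations, uniformly in $\theta$.

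Superscripts $+$ and $-$ denote maxima and minima over $W$. By the Lemma, $\hat A^\pm$ is nondecreasing in $D$, while $\hat D_j^\pm$ is nondecreasing in $A$ and nonincreasing in the other $D_l$.

A *history* is a solution of

$$\dot A=r_0(t)\,[\hat A_{\theta(t)}-A],\qquad \dot D_j=r_j(t)\,[\hat D_{j\theta(t)}-D_j], \tag{6}$$

with arbitrary measurable $\theta(t)\in W$ and arbitrary locally bounded, measurable rates $r_j(t)\ge0$. Equation (6) says only that a species enters when it is undersaturated and leaves when it is supersaturated. Equilibrium cooling, quenching, and the sequential freezing of slow species are limiting cases.

A history starts either from equilibrium at some $\theta\in W$, or from a compensator-free crystal with $0<A\le\hat A^+(0)$. At the end the slow species are frozen and the hydrogen is removed. We denote by $p_{\rm op}(A,D)$ the hole concentration that Eq. (3) then gives at the operating temperature.

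## 3. Doping limits

We first determine how much dopant can be incorporated. Let $\mathcal R(A)$ be the set of vectors $D\ge0$ for which the compensators can be numbered so that

$$D_j\le\hat D_j^+(A;D_1,\dots,D_{j-1},0,\dots,0)\quad\text{for all }j. \tag{7}$$

These are the populations obtained by loading the compensators one after another. Define

$$\Phi(A)=\max_{D\in\mathcal R(A)}\hat A^+(D),\qquad A_0=\hat A^+(0),\qquad A_{n+1}=\Phi(A_n),\qquad A^*=\lim_nA_n. \tag{8}$$

For a single compensator, $\Phi(A)=\hat A^+(\hat D^+(A))$.

**Result 1.** *Every history satisfies $A\le A^*$. If $m=1$, the supremum of $A$ over histories equals $A^*$. The same holds for any $m$ if compensators may also be extracted at will, and the bound remains valid in that case.*

*Proof.* The set $\mathcal R(A)$ grows with $A$, so $\Phi$ is nondecreasing and $\Phi\ge A_0$. Its elements can be parametrized by an ordering and by the ratios of the two sides of Eq. (7), which lie in $[0,1]$. Hence $\Phi$ is locally Lipschitz. The $A_n$ are nondecreasing, and their limit, if finite, is the least fixed point of $\Phi$. For the upper bound we may take $A^*$ finite.

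(a) *Every starting state has $A\le A^*$ and $D\in\mathcal R(A^*)$.* This is clear for a compensator-free crystal. For equilibrium at $\theta$, hold $A=A^*$ and let all compensators equilibrate. The resulting $D'$ satisfies Eq. (7), since deleting other compensators cannot lower $\hat D_j$. Thus $\hat A_\theta(D')\le\Phi(A^*)=A^*$, which means $\alpha\ge0$.

With all $\sigma_j=1$ for $j\ge1$, strict convexity makes $A$ a strictly increasing function of $\alpha$ along the neutrality condition. Full equilibrium has $\alpha=0$, and therefore $A\le A^*$. Its compensators satisfy Eq. (7) for the same reason as $D'$.

(b) *Let $\bar A(t)$ be the larger of $A^*$ and $\max_{t'\le t}A(t')$. Then $D(t)\in\mathcal R(\bar A(t))$.* Fix $t$ and write $d=D(t)$. List first those $j$ for which $D_j\ge d_j$ throughout $[0,t]$, in the order in which $D(0)$ satisfies Eq. (7). Their inequalities carry over to $d$, because lowering or deleting predecessors and raising $A$ cannot decrease $\hat D_j^+$.

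For each remaining $j$, let $t_j=\sup\{t'\le t:D_j(t')<d_j\}$, and list these $j$ in order of increasing $t_j$. We have $D_j(t_j)=d_j$, and $\dot D_j>0$ at times arbitrarily close to $t_j$. By Eq. (6) and continuity, $d_j\le\hat D_j^+$ evaluated at the state at time $t_j$. At that time $A\le\bar A(t)$, every predecessor $l$ has $D_l\ge d_l$, and the other concentrations are nonnegative. Monotonicity gives Eq. (7) for $d$. Extraction does not affect this argument.

(c) *The bound.* Put $\zeta=\bar A-A^*$. Almost everywhere, either $\dot\zeta=0$, or $A=\bar A$ and, by (b),

$$\dot\zeta\le r_0\,[\Phi(A^*+\zeta)-A^*-\zeta]\le C\,r_0\,\zeta ,$$

where $C$ is a local Lipschitz constant of $\Phi$. Since $\zeta(0)=0$, Gronwall's inequality gives $\zeta=0$ at all times.

(d) *Attainment.* For $m=1$, freeze the dopant and load the compensator under its best conditions. Then freeze the compensator and load the dopant under its best conditions. This takes $A$ arbitrarily close to $\Phi(A)$. By continuity, repeating these steps approaches every $A_n$. We call this history the *staircase*. For $m>1$, begin each round by extracting the compensators, and then load them in the order and amounts that achieve the maximum in Eq. (8). ∎

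By the Lemma, $p_{\rm op}(A^*,0)$ bounds the hole concentration for any $m$, and it is the exact supremum if the compensators can be extracted. A vacancy, however, leaves only when it is supersaturated. The next result gives the exact limit under that restriction.

Take $m=1$ and $A^*<\infty$. For $0<A\le A^*$, let $D^0(A)$ be the smallest $D\ge0$ with $\hat A^+(D)\ge A$, and put

$$D_{\min}(A)=\min\{D^0(A),\ \hat D^-(A)\}. \tag{9}$$

**Result 2.** *Every history satisfies $D\ge D_{\min}(A)$, and the supremum of the final hole concentration over all histories is*

$$p^*=\sup_{0<A\le A^*}p_{\rm op}\big(A,D_{\min}(A)\big). \tag{10}$$

*Proof.* Consider the open set $U=\{A>\hat A^+(D),\ D<\hat D^-(A)\}$. No starting state lies in $U$. Inside $U$, Eq. (6) gives $\dot A\le0$ and $\dot D\ge0$.

Suppose the state is in $U$ at time $t_1$, and let $t_0$ be the last earlier time at which it was outside. Then $A(t_0)\ge A(t_1)$ and $D(t_0)\le D(t_1)$. But raising $A$ and lowering $D$ preserves both inequalities defining $U$, so the state at $t_0$ was in $U$, a contradiction. Hence either $D\ge D^0(A)$ or $D\ge\hat D^-(A)$. With Result 1 and the Lemma, this proves the upper bound.

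For attainment, fix $A\le A^*$ and run the staircase from a compensator-free crystal with a small dopant concentration.

- If $D_{\min}=\hat D^-(A)$, stop just short of the dopant concentration $A$. Freeze the dopant and anneal under the conditions that minimize $\hat D_\theta$.
- Otherwise $D^0(A)<\hat D^-(A)\le\hat D^+(A^*)$, so the staircase passes through $D=D^0(A)$. Freeze the compensator there and load the dopant.

In either case we come arbitrarily close to a state with at least $A$ dopants and at most $D_{\min}(A)$ compensators. ∎

The staircase assumes that each species can be frozen separately. We now drop this assumption. Let $m=1$ and $A^*<\infty$, and let the kinetics be first order, with a constant loss rate and the gain fixed by detailed balance:

$$\dot A=\kappa_0A\,(1/\sigma_0-1),\qquad\dot D=\kappa_1(Q_1-D)=\kappa_1D\,(1/\sigma_1-1). \tag{11}$$

This is a special case of Eq. (6). Consider a cycle that spends a fraction $f$ of each period at $\theta_1$ and the rest at $\theta_2$. Define $\hat A^\circ(D)$ by $\sigma_0=f$ at $\theta_1$, and $\hat D^\circ(A)$ by $\sigma_1=1-f$ at $\theta_2$. Let $A^\circ$ be the least fixed point of $A\mapsto\hat A^\circ(\hat D^\circ(A))$.

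**Result 3.** *For any $\kappa_0,\kappa_1>0$ and any $A'<A^\circ$, every cycle of sufficiently short period raises $A$ above $A'$ in finite time.*

For $f=1/2$, giving up control of the mobilities thus costs at most $k_BT\ln2$ in each of the two formation energies.

*Proof.* As the period tends to zero, alternation between two locally Lipschitz vector fields converges to the flow of their weighted average, uniformly on finite time intervals [14]. The averaged solution is therefore bounded by Result 1, and it obeys

$$\frac{d\ln A}{dt}\ge\kappa_0\Big[\frac f{\sigma_0(\theta_1)}-1\Big],\qquad\frac{d\ln D}{dt}\ge\kappa_1\Big[\frac{1-f}{\sigma_1(\theta_2)}-1\Big].$$

Let $\ell_A$ and $\ell_D$ be its lower limits as $t\to\infty$, and take any $A''<\hat A^\circ(\ell_D)$. At late times the Lemma keeps $\sigma_0(\theta_1)$ below a constant smaller than $f$ whenever $A\le A''$. So $A$ grows exponentially until it passes $A''$, and it does not return. Hence $\ell_A\ge\hat A^\circ(\ell_D)$, and in the same way $\ell_D\ge\hat D^\circ(\ell_A)$.

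Iterating these inequalities from $\ell_A\ge\hat A^\circ(0)$ gives $\ell_A\ge A^\circ$. The averaged solution thus exceeds $A'$ at some finite time, and so does the true solution for short periods. ∎

The limits take a closed form in a minimal model. It contains a singly ionized dopant, a compensator of charge $z$, free holes, and H$^+$ at concentration $\eta p$. Complexes and minority carriers are neglected. The net doping left after removal of hydrogen is $N=A-zD=(1+\eta)p$. The two saturation conditions are $AN=K_\theta$ and $D=L_\theta N^z$, with

$$K_\theta=(1+\eta)N_sN_v\,e^{-E_A/k_BT},\qquad L_\theta=\frac{N_s\,e^{-E_D/k_BT}}{[(1+\eta)N_v]^z}. \tag{12}$$

Here $N_v$ is the effective density of states, and $E_A$ and $E_D$ are the formation energies at the band edge. The resulting solubilities have the monotonicity used in the proofs.

At the fixed point both conditions hold, with $K^+$ and $L^+$. Therefore $A^*$ is the unique positive root of

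$$\frac{K^+}{A^2}+\frac{zL^+(K^+)^z}{A^{z+1}}=1. \tag{13}$$

The equilibrium solubility at $\theta$ solves the same equation with $K_\theta$ and $L_\theta$. *It reaches $A^*$ if and only if that one condition maximizes both $K$ and $L$.*

In Result 2, the branch $A\le\hat A^+(D)$ gives $N^2\le AN\le K^+$. The branch $D\ge\hat D^-(A)$ gives $N+zL^-N^z\le A^*$. The highest net doping is thus

$$N^*=\max\{\sqrt{K^+},\,N_1\},\qquad N_1+zL^-N_1^z=A^*. \tag{14}$$

The first entry is the solubility-limited doping of a crystal that contains no vacancies at all.

For the cycle, choose $\theta_1$ to maximize $K$ and $\theta_2$ to maximize $L$. Then $A^\circ$ solves Eq. (13) with $fK^+$ and $(1-f)L^+$. Take $f=z/(z+1)$ and $c=[f^z(1-f)]^{1/(z+1)}$. For $z=1$ and $z=3$ we have $c^2\le f$, so the left side is at least one at $A=cA^*$. Hence

$$A^\circ\ge\tfrac12A^*\quad(z=1),\qquad A^\circ\ge0.56\,A^*\quad(z=3). \tag{15}$$

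## 4. $n$-type doping

Silicon donors are compensated by triply charged cation vacancies [1]. For $z=3$, Eq. (13) gives

$$(A^*)^2=\tfrac12K^+\Big[1+\sqrt{1+12K^+L^+}\Big]. \tag{16}$$

Let $\mu_{\rm N}$ vary over a range $\Delta$ at fixed temperature, with $\mu_{\rm Si}$ set by Si$_3$N$_4$. The formation energy of Si$_{\rm Ga}$ then varies as $\mu_{\rm N}/3$, and that of $V_{\rm Ga}$ as $-\mu_{\rm N}$. The product $K^3L$ is constant, so the equilibrium solubility is largest at the metal-rich end. We call this largest value $A_e$.

Vacancies, in contrast, are loaded best at the N-rich end. With $\gamma=K^+L^-$ and $\Lambda=e^{\Delta/k_BT}$ we find

$$\frac{A^*}{A_e}=\left[\frac{1+\sqrt{1+12\Lambda\gamma}}{1+\sqrt{1+12\gamma}}\right]^{1/2}. \tag{17}$$

This ratio exceeds one, and it tends to its upper bound $\Lambda^{1/4}$ under strong compensation.

A final metal-rich anneal removes part of the vacancies. By Eq. (14), the net doping then exceeds the vacancy-free value $\sqrt{K^+}$ precisely when $A^*>(1+3\gamma)\sqrt{K^+}$. Substituting Eq. (16), this condition becomes

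$$\Lambda>(1+3\gamma)^2(2+3\gamma). \tag{18}$$

In Al-rich alloys Si also forms $DX$ centers [15]. These lie outside the minimal model, but they enter Results 1 and 2 as a further charge state of the dopant. They restrict the electron concentration that a given amount of Si can supply.

## 5. $p$-type doping

For GaN:Mg we take $V_{\rm N}^+$ as the compensator. With $z=1$,

$$A^*=\sqrt{K^+(1+L^+)},\qquad N^*=\max\Big\{\sqrt{K^+},\ \frac{A^*}{1+L^-}\Big\}. \tag{19}$$

Suppose first that only the hydrogen supply is varied, so that $[{\rm H}^+]/p$ ranges from zero to $\eta$. Let $K_0$ and $L_0$ be the hydrogen-free constants; $L_0$ is then the ratio of vacancies to holes. We have $K^+=(1+\eta)K_0$, $L^+=L_0$ and $L^-=L_0/(1+\eta)$. The best steady co-doping, which is the recipe of Refs. [1,2], compares with the true limit as follows:

$$A_e=\sqrt{K_0\,(1+\eta+L_0)},\qquad A^*=\sqrt{K_0\,(1+\eta)(1+L_0)}. \tag{20}$$

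*The two compensators add in equilibrium and multiply under cycling.* With hydrogen present, Mg enters. With hydrogen absent, the Fermi level drops and vacancies enter to compensate that Mg. When hydrogen returns, it admits a further dose of Mg on top of the vacancy-compensated stock.

A last hydrogen-rich anneal at frozen Mg drives out the excess vacancies. It leaves the same compensated fraction, $L_0/(1+\eta+L_0)$, as steady co-doping. The Mg concentration and the net doping therefore both gain the factor

$$g=\sqrt{\frac{(1+\eta)(1+L_0)}{1+\eta+L_0}}. \tag{21}$$

For example, $\eta=10^3$ and $L_0=10^2$ would give $g=9.6$.

By Eq. (15), a cycle with equal stages gains at least $g/2$ in Mg, in the limit of short periods. The period must still be long enough for hydrogen to equilibrate. The gain carries over to the net doping if vacancies are exchanged much faster than Mg, so that the last anneal is possible.

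The existence of a gain does not depend on the minimal model. Let $m=1$, and let $(A_e,D_e)$ be any equilibrium state. Suppose that some condition in $W$ admits more vacancies at the same $A_e$, and that the Mg solubility increases strictly with $D$. Then $A^*\ge\Phi(A_e)>A_e$. Whenever hydrogen suppresses vacancies, steady co-doping therefore fails to maximize the Mg content.

The two simplest complexes can be treated exactly.

*Neutral Mg–H pairs.* Let $M$ be their equilibrium concentration at full hydrogen supply. Hydrogen still raises $\hat A$ and lowers $\hat D$. The fixed point satisfies $A=(1+L_0)N$ and $(A-M)(N-M)=K^+$, with $N>M$, so

$$A^*=M+\tfrac12L_0M+\sqrt{\tfrac14L_0^2M^2+(1+L_0)K^+}. \tag{22}$$

This exceeds $(1+L_0)M$, whereas in equilibrium the pairs merely add $M$ to $A_e$.

*Neutral Mg–$V_{\rm N}$ pairs.* Take $M=0$ and a fixed temperature. The unpaired concentrations then depend on $A$ and $D$ only, and their difference is still $N$. They obey the same saturation conditions as before. The expression for $A^*$ in Eq. (19) now gives the unpaired Mg, and the pairs add to it.

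To indicate the scale with published energies, we consider hydrogen-free cycling of $\mu_{\rm N}$ at 1300 K. Miceli and Pasquarello [7] list the following formation energies at the valence-band maximum, with Mg limited by Mg$_3$N$_2$.

| | Ga-rich | N-rich |
|---|---|---|
| Mg$_{\rm Ga}^-$ | 2.4 eV | 2.0 eV |
| $V_{\rm N}^+$ | −0.3 eV | 1.1 eV |

With $N_s=4.4\times10^{22}$ cm$^{-3}$ and $N_v=1.6\times10^{20}$ cm$^{-3}$, Eq. (12) gives $K^+\approx1.3\times10^{35}$ cm$^{-6}$ and $L^+\approx4\times10^3$. The largest equilibrium concentration of unpaired Mg is $3.7\times10^{18}$ cm$^{-3}$, at the Ga-rich end. Equation (19) gives $2.2\times10^{19}$ cm$^{-3}$, six times more.

At the fixed point $E_F\approx1.15$ eV, where the assumed charge states are the stable ones [7]. The estimate is only illustrative: it omits vibrational entropy and interstitial Mg, and it treats the full zero-temperature range of $\mu_{\rm N}$ as accessible.

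Finally we turn to AlGaN, where nitrogen vacancies form more easily [1]. To isolate this effect, we increase $L_0$ at fixed $K_0$ and fixed $\eta>1$. The net doping from steady co-doping falls monotonically, in agreement with Ref. [1]. The cycled value behaves differently:

$$\frac{N_1}{\sqrt{K^+}}=\frac{(1+\eta)\sqrt{1+L_0}}{1+\eta+L_0}. \tag{23}$$

It *rises* until $1+L_0=\eta$, where it equals $(1+\eta)/(2\sqrt\eta)$. It remains above one as long as $1+L_0<\eta^2$. Within this range, a material that forms vacancies readily can be doped more heavily than an otherwise identical material that forms none. Changes in the Mg formation energy and in the acceptor level on alloying act in addition to this effect.

## 6. Conclusions

We have extended the thermodynamic theory of nitride doping from a single growth condition, or a single cooling schedule, to all processing histories. In general we find that (i) the dopant concentration is bounded by the least fixed point of a map built from formation energies; (ii) for one slow compensator, with arbitrary charge states and complexes satisfying Eq. (4), both this bound and the hole limit of Eq. (10) are sharp; and (iii) a periodic cycle comes within $k_BT\ln2$ per formation energy of the two-condition optimum, whatever the first-order rate constants.

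In the minimal model we find that (i) Si can be pumped above its solubility by a factor of up to $\exp(\Delta/4k_BT)$; (ii) switching hydrogen on and off outperforms steady co-doping by the factor in Eq. (21); and (iii) easier vacancy formation can raise the attainable $p$-type doping.

These results concern a homogeneous, dilute crystal in which each slow species is exchanged under its own driving force. They do not cover implantation, kinetic trapping at a growth surface, illumination [16], or the transport of dopant–vacancy pairs as a unit. Rapid nucleation of Mg$_3$N$_2$ in the supersaturated crystal would leave the bounds intact but could prevent their attainment. The predicted pumping remains to be tested experimentally.
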